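\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{{\mathbb F}_q}

\begin{document}
\title[The $L^4$ extension theorem for spheres]{The $L^4$ extension theorem for spheres over finite fields by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Iosevich--Koh extension theorem for spheres in even dimensional vector spaces over finite fields. It yields the sharp range of $L^p\to L^4$ estimates, with the endpoint and an absolute constant. The argument rests on the pigeonhole principle, H\"older's inequality and dimension counting. No Gauss sums, Kloosterman sums or eigenvalue bounds are needed.
\end{abstract}

\maketitle

\section{Introduction}

Stein's extension problem asks how integrable the Fourier transform of an $L^p$ density on a curved hypersurface of ${\mathbb R}^d$ must be. Mockenhaupt and Tao (\cite{MT04}) carried the question over to finite fields, where Iosevich and Koh (\cite{IK08}) established the Tomas--Stein exponents for spheres. In \cite{IK10}, Iosevich and Koh went beyond these exponents in even dimensions by a long computation with exponential sums. Their theorem has since been sharpened (\cite{IKLPS}, \cite{PXeven}), again with the help of such sums. Our aim is to prove it, in its sharp form, by elementary counting.

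We first fix notation. Let $\F$ be a field with $q$ elements, $q$ odd, and let $\chi$ be a non-trivial additive character of $\F$. Put $Q(x)=x\cdot x=x_1^2+\dots+x_d^2$, and for $j\in\F$ consider the sphere
\begin{equation}\label{sphere}
S_j=\{x\in\F^d: Q(x)=j\}.
\end{equation}
We give $\F^d$ the counting measure $dm$, and $S_j$ the uniform probability measure $d\sigma$. For $f:S_j\to{\mathbb C}$, set
\[
\widehat{fd\sigma}(m)=\frac1{|S_j|}\sum_{x\in S_j}\chi(-x\cdot m)f(x).
\]

\subsection{Statement of the main result}
Write $R^*(p\to r)$ for the norm of the map $f\mapsto\widehat{fd\sigma}$ from $L^p(S_j,d\sigma)$ to $L^r(\F^d,dm)$. The symbols $\lesssim$ and $\approx$ suppress constants independent of $q$, while $\lessapprox$ also allows a factor $C_\varepsilon q^\varepsilon$ for each $\varepsilon>0$. The main theorem of \cite{IK10} says that $R^*(p\to4)\lessapprox1$ when $j\ne0$, $d\ge4$ is even and $p\ge\frac{12d-8}{9d-12}$. Since
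\[
\frac{12d-8}{9d-12}-\frac{4d}{3d-2}=\frac{16}{(9d-12)(3d-2)}>0,
\]
it is contained in the following statement.

\begin{theorem}\label{main}
Let $d\ge4$ be even, and let $S_j$ be the sphere \eqref{sphere} with $j\neq0$. If $p\ge\frac{4d}{3d-2}$, then
\[
R^*(p\to4)\le17.
\]
\end{theorem}

This range of $p$ is due to Iosevich, Koh, Lee, Pham and Shen (\cite[Theorem 1.5]{IKLPS}), whose proof is the simplest earlier one that we know. They view the solutions of $x+y=z+w$ on $S_j$ as rectangles. Those with an isotropic side are controlled by the bound of \cite[Theorem 5]{IK10} for pairs at distance zero, which takes several pages of Gauss sum computations. The others are controlled by Vinh's point--hyperplane incidence theorem (\cite{Vi11}), and a dyadic summation over three ranges gives the result. Pham and Xue (\cite{PXeven}) recently obtained the stronger estimate $R^*(2\to\frac{2d+4}{d})\lesssim1$, using Hecke operators and a theorem of Drinfeld.

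The proof below needs none of these inputs. Because $S_j=-S_j$, we may count the solutions of the symmetric equation $a+b+c+e=0$. Each solution gives \emph{three} pairwise orthogonal vectors $a+b$, $a+c$, $b+c$, so two of them are both isotropic or both non-isotropic. Mixed pairs therefore never have to be counted, and the bound for pairs at distance zero drops out. The two remaining kinds of pairs are counted by one argument, based on the fact that $d$ vectors in a hyperplane through the origin are linearly dependent.

\begin{remark}
We have not seen this use of the third vector, or the product bound of Theorem \ref{product} that it makes applicable, in earlier work. The other ideas have precedents. The orthogonality relation is already present in \cite{IK10}, and rectangles are classified by their isotropic sides in \cite{Ru18} and \cite{RS18}. The observation behind Case 1 of Theorem \ref{product} is \cite[Lemma 3.4]{IKLPS}. Counting dependent tuples, as in Section \ref{secinc}, is a known way to bound the $k$-plane transform (Carbery, Stones and Wright \cite{CSW08}) and to find complete bipartite subgraphs of incidence graphs (Singer and Sudan \cite{SS21}; see also \cite{MST24}). Closest in spirit is the work of Pham and Xue (\cite{PXodd}) in odd dimensions, where orthogonal sets are bounded through the dimensions of their spans and a weighted incidence theorem is proved by induction. Endpoints are recovered from multilinear estimates for sets in \cite{LL12} and \cite{PXodd}, and Section \ref{secproof} uses a variant of that device.
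\end{remark}

\subsection{Outline of this paper}
Section \ref{secnec} recalls why the range of $p$ is sharp, and is not used afterwards. Section \ref{seclin} collects standard facts about the dot product. In Section \ref{secproof} we deduce Theorem \ref{main} from one incidence estimate, Theorem \ref{incidence}. Section \ref{secorth} bounds pairs of orthogonal sets, and Section \ref{secinc} derives the incidence estimate from that bound.

\section{Necessary conditions for $R^*(p\to4)\lesssim1$}\label{secnec}

For even $d$ and $j\ne0$, the sphere $S_j$ contains an affine subspace $H$ of dimension $(d-2)/2$ (see \cite[Section 3.1]{IKLPS}). Since $|S_j|\approx q^{d-1}$, its indicator function satisfies
\[
\|\widehat{1_Hd\sigma}\|_{L^4(\F^d,dm)}^4=\frac{q^d|H|^3}{|S_j|^4}\approx q^{-\frac{3d-2}2},
\qquad
\|1_H\|_{L^p(S_j,d\sigma)}^4\approx q^{-\frac{2d}p}.
\]
Thus $R^*(p\to4)\lesssim1$ forces $p\ge\frac{4d}{3d-2}$.

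\section{Results from linear algebra}\label{seclin}

From now on, $d\ge4$ is even and $j\ne0$. We write $X\perp Y$ if $u\cdot v=0$ for all $u\in X$ and $v\in Y$. If the dot product is non-degenerate on a subspace $Z$, then subspaces $U,V\subset Z$ with $U\perp V$ satisfy
\begin{equation}\label{dim}
\dim U+\dim V\le\dim Z.
\end{equation}
This applies to $Z=\F^d$. It also applies to $Z=a^\perp$ for $a\in S_j$, because $Q(a)\ne0$ makes $\F^d$ the orthogonal direct sum of $\F a$ and $a^\perp$.

\begin{lemma}\label{zeros}
If a $k$-dimensional subspace $U$ is not orthogonal to itself, then $Q$ takes each value at most $2q^{k-1}$ times on $U$.
\end{lemma}

\begin{proof}
Since $2u\cdot v=Q(u+v)-Q(u)-Q(v)$, some $w\in U$ has $Q(w)\ne0$. On each of the $q^{k-1}$ lines in $U$ parallel to $w$, the function $Q$ is a polynomial of degree exactly two.
\end{proof}

The exact size of the sphere is classical, but the following is enough for us.

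\begin{lemma}\label{size}
We have $|S_j|\ge\frac12q^{d-1}$.
\end{lemma}

\begin{proof}
Every $\lambda\ne0$ has the form $s^2+t^2$, since the sets $\{s^2\}$ and $\{\lambda-t^2\}$ each have $(q+1)/2$ elements. Applying the invertible map $(x,y)\mapsto(sx-ty,tx+sy)$ to the $d/2$ consecutive pairs of coordinates multiplies $Q$ by $\lambda$. Hence all spheres of non-zero radius have the same size. As $|S_0|\le2q^{d-1}$ by Lemma \ref{zeros}, this size is at least $\frac{q-2}{q-1}q^{d-1}$.
\end{proof}

\section{Reduction of Theorem \ref{main} to an incidence estimate}\label{secproof}

A vector $u$ is \emph{isotropic} if $Q(u)=0$; this includes $u=0$. Vectors have the \emph{same type} if all of them are isotropic or none is. For $a\in S_j$, define
\[
G_a=\{(b,c)\in S_j\times S_j: a+b \text{ and } a+c \text{ are orthogonal and of the same type}\}.
\]

\begin{lemma}\label{three}
If $a,b,c,e\in S_j$ and $a+b+c+e=0$, then $(b,c)\in G_a$ after a suitable permutation of $a,b,c$.
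\end{lemma}

\begin{proof}
We have
\[
2(a+b)\cdot(a+c)=2(j+a\cdot b+a\cdot c+b\cdot c)=Q(a+b+c)-j=0.
\]
By symmetry, $a+b$, $a+c$ and $b+c$ are pairwise orthogonal. Two of these three sums have the same type, and we rename their common summand $a$.
\end{proof}

Put $\theta=1-\frac1d$. Theorem \ref{incidence} below states that
\begin{equation}\label{key}
|G_a\cap(E\times F)|\le4q^{1-\frac2d}|E|^\theta|F|^\theta
\quad\text{for all } a\in S_j \text{ and } E,F\subset S_j.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}, assuming \eqref{key}]
As $d\sigma$ is a probability measure, it is enough to treat $p=\frac{4d}{3d-2}$. This exponent satisfies
\begin{equation}\label{exponents}
p>\tfrac43,\qquad p\theta\ge\tfrac65,\qquad 2-2p\theta=p-2.
\end{equation}
Given $f\ne0$, let $g(x)=\max\{|f(x)|,|f(-x)|\}$, and scale $f$ so that $\sum_{x\in S_j}g(x)^p=1$. Then $\|f\|_{L^p(S_j,d\sigma)}^p\ge(2|S_j|)^{-1}$. Expanding the fourth power and summing over $m$ gives
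\begin{equation}\label{expand}
\|\widehat{fd\sigma}\|_{L^4(\F^d,dm)}^4
=\frac{q^d}{|S_j|^4}\sum_{x+y=z+w}f(x)f(y)\overline{f(z)f(w)}
\le\frac{q^d}{|S_j|^4}\,\Lambda,
\end{equation}
where all variables range over $S_j$ and
\[
\Lambda=\sum_{a+b+c+e=0}g(a)g(b)g(c)g(e).
\]

In each term of $\Lambda$, give the name $e$ to an entry at which $g$ is smallest, and then choose the entry $a$ by Lemma \ref{three}. There are $4\cdot3$ possible positions for these two entries, and $a,b,c$ determine $e$. With $E_t=\{x\in S_j:g(x)>t\}$ and $g_t=g1_{E_t}$, we get
\begin{align}
\Lambda&\le12\sum_{a\in S_j}g(a)\sum_{(b,c)\in G_a}g(b)g(c)\min\{g(a),g(b),g(c)\}\nonumber\\
&=12\sum_{a\in S_j}g(a)\int_0^{g(a)}\sum_{(b,c)\in G_a}g_t(b)g_t(c)\,dt.\label{layers}
\end{align}
Now $g_t=\int_0^\infty1_{E_{\max\{s,t\}}}\,ds$, and $|E_s|\le s^{-p}$ by Chebyshev's inequality. Therefore \eqref{key} and \eqref{exponents} give, for $t>0$,
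\begin{align*}
\sum_{(b,c)\in G_a}g_t(b)g_t(c)
&\le4q^{1-\frac2d}\Big(\int_0^\infty\max\{s,t\}^{-p\theta}\,ds\Big)^2\\
&=4q^{1-\frac2d}\Big(\frac{p\theta}{p\theta-1}\Big)^2t^{2-2p\theta}
\le144\,q^{1-\frac2d}\,t^{p-2}.
\end{align*}
Inserting this in \eqref{layers}, we obtain
\[
\Lambda\le\frac{12\cdot144}{p-1}\,q^{1-\frac2d}\sum_{a\in S_j}g(a)^p\le5184\,q^{1-\frac2d}.
\]
Finally, $\frac4p=3-\frac2d$ and $d+1-\frac2d=(d-1)(1+\frac2d)$. So \eqref{expand} and Lemma \ref{size} yield
\[
\frac{\|\widehat{fd\sigma}\|_{L^4(\F^d,dm)}^4}{\|f\|_{L^p(S_j,d\sigma)}^4}
\le16\cdot5184\,\Big(\frac{q^{d-1}}{2|S_j|}\Big)^{1+\frac2d}\le17^4.\qedhere
\]
\end{proof}

\section{Estimating orthogonal sets}\label{secorth}

The gain in even dimensions comes from Case 2 of the next proof.

\begin{theorem}\label{product}
Let $a\in S_j$ and $X,Y\subset a+S_j$. If $X\perp Y$ and all vectors in $X\cup Y$ have the same type, then
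\[
|X||Y|\le3q^{d-2}.
\]
\end{theorem}

\begin{proof}
Expanding $Q(u-a)=j$ shows that
\begin{equation}\label{shift}
a+S_j=\{u\in\F^d:Q(u)=2a\cdot u\}.
\end{equation}
Let $U$ and $V$ be the spans of $X$ and $Y$, with dimensions $k$ and $l$. Then $U\perp V$, and we may assume that $k\ge l$.

\emph{Case 1: the vectors are non-isotropic.} Suppose that $u$ and $\lambda u$ lie in $a+S_j$, with $Q(u)\ne0$ and $\lambda\ne0$. Then \eqref{shift} gives $\lambda^2Q(u)=\lambda Q(u)$, so $\lambda=1$. Hence the non-zero multiples of the elements of $X$ are all distinct, and $(q-1)|X|\le q^k$. In the same way, $(q-1)|Y|\le q^l$. Since $k+l\le d$ by \eqref{dim}, and $q\geq 3$,
\[
|X||Y|\le\frac{q^d}{(q-1)^2}\le3q^{d-2}.
\]

\emph{Case 2: the vectors are isotropic.} By \eqref{shift}, both $U$ and $V$ lie in $a^\perp$, so $k+l\le d-1$ by \eqref{dim}. If $k+l\le d-2$, the bound $|X||Y|\le q^{k+l}$ suffices. Otherwise $k+l=d-1$ is odd, and therefore $2k>d-1$. By \eqref{dim} again, $U$ is not orthogonal to itself. Lemma \ref{zeros} now gives $|X|\le2q^{k-1}$, and so $|X||Y|\le2q^{k+l-1}=2q^{d-2}$.
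\end{proof}

\begin{remark}
The hypothesis on types is essential, which is why Lemma \ref{three} is needed. If $X$ is a line spanned by an isotropic vector of $a^\perp$ and $Y=(a+S_j)\cap X^\perp$, then $|X||Y|\approx q^{d-1}$.
\end{remark}

\section{The incidence theorem}\label{secinc}

It remains to establish \eqref{key}.

\begin{theorem}\label{incidence}
For all $a\in S_j$ and $E,F\subset S_j$, we have
\[
|G_a\cap(E\times F)|\le4q^{1-\frac2d}\big(|E||F|\big)^{1-\frac1d}.
\]
\end{theorem}

\begin{proof}
Fix one of the two types, and let $X$ and $Y$ consist of the vectors of that type in $a+E$ and $a+F$, respectively. Let $I$ be the number of orthogonal pairs in $X\times Y$. By H\"older's inequality,
\[
I^d\le|X|^{d-1}N,\qquad\text{where}\quad N=\sum_{u\in X}|Y\cap u^\perp|^d.
\]
Here $N$ counts the tuples $(u,v_1,\dots,v_d)\in X\times Y^d$ with $u\cdot v_i=0$ for all $i$.

In such a tuple, $v_1,\dots,v_d$ lie in a subspace of dimension $d-1$. This subspace is $u^\perp$ in the non-isotropic case and, by \eqref{shift}, $a^\perp$ in the isotropic case. Hence some $v_i$ belongs to the span $W$ of the other $d-1$. There are $d|Y|^{d-1}$ ways to choose the index $i$ and those other vectors. Once they are chosen,
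\[
(u,v_i)\in(X\cap W^\perp)\times(Y\cap W),
\]
which leaves at most $3q^{d-2}$ possibilities by Theorem \ref{product}. Thus
\[
I^d\le3d\,q^{d-2}\big(|X||Y|\big)^{d-1}.
\]
Since $3d\le2^d$ for $d\ge4$, we have $I\le2q^{1-\frac2d}(|E||F|)^{1-\frac1d}$. Adding the two types proves the theorem, and with it Theorem \ref{main}.
\end{proof}

\begin{remark}
Theorem \ref{main} holds for the non-zero level sets of any non-degenerate quadratic form on $\F^d$, $d\ge4$ even. The proof is the same, with orthogonality taken for the associated bilinear form. In Lemma \ref{size}, one writes the form as a sum of blocks $\alpha(x^2+\gamma y^2)$ and uses on each block the map $(x,y)\mapsto(sx-\gamma ty,tx+sy)$, where $s^2+\gamma t^2=\lambda$.
\end{remark}

\end{document}
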